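\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}

\title{A short proof of rapid mixing for the swap Markov chain on bipartite degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{swap} (switch) Markov chain is a standard tool for sampling bipartite graphs with prescribed degrees. In 2017 Erd\H{o}s, Mezei and Mikl\'os proved that it mixes rapidly whenever the smallest and largest degrees in the two vertex classes satisfy a certain quadratic inequality. We give a short, self-contained proof of their theorem. The proof does not need the inequality: on vertex classes of sizes $n$ and $m$ it shows that the spectral gap is at least $\binom n2^{-1}\binom m2^{-1}$ for every graphic degree sequence.

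This bound was first obtained in 2026 by Fu, Qin and Wang, and we keep their reduction to matrices with three rows. The three-row problem is the hard part of their proof. We solve it by looking at the swap which changes an eigenfunction the most, and by putting the columns in random order. No harmonic analysis, counting of realizations, log-concavity or stochastic domination is used.
\end{abstract}

\section{Introduction and earlier results}\label{sec:intro}

To decide whether a feature of an observed network is explained by its degrees alone, one compares the network with a random graph having the same degrees. A simple way to generate such a graph is to apply random \textbf{swaps}, each of which replaces two edges by two other edges on the same four vertices without changing any degree. Kannan, Tetali and Vempala (\cite{KTV}) began the study of the mixing time of this process, and the assertion that it is always polynomial became known as their conjecture. For bipartite graphs the main stages of the subsequent work are the following.

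\begin{theorem}\label{th:known}
Rapid mixing of the bipartite swap Markov chain holds for
\begin{enumerate}[{\rm (A)}]
\itemsep=0pt
\item half-regular and almost-half-regular degree sequences;
\item strongly stable families of degree sequences;
\item $P$-stable families of degree sequences;
\item all graphic degree sequences.
\end{enumerate}
\end{theorem}

\noindent
Part (A) comes from Mikl\'os, Erd\H{o}s and Soukup (\cite{MES}) and from Erd\H{o}s, Mikl\'os and Toroczkai (\cite{EMT}). Part (B) was shown by Amanatidis and Kleer (\cite{AK}), and (C) by Erd\H{o}s, Greenhill, Mezei, Mikl\'os, Solt\'esz and Soukup (\cite{unified}). These proofs construct multicommodity flows. Part (D) is the recent theorem of Fu, Qin and Wang (\cite{FQW}). They use a method of Caputo (\cite{Cap}) to reduce the problem to a spectral inequality for matrices with three rows. A second, more elementary proof of that inequality appears in a preprint of OpenAI (\cite{OAI}) on non-bipartite graphs. We will not use any part of Theorem~\ref{th:known}.

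\medskip\noindent
Our subject is the main theorem of Erd\H{o}s, Mezei and Mikl\'os, which came between (A) and (B). Let $\bd$ be a graphic bipartite degree sequence on the vertex classes $U$ and $V$, where $|U|=n$ and $|V|=m$.

\begin{theorem}[{\cite[Theorem 1.2]{EMM}}]\label{th:main}
Suppose that the integers $0<c_1\le c_2<n$ and $0<d_1\le d_2<m$ satisfy
\begin{equation}\label{eq:cond}
(c_2-c_1-1)(d_2-d_1-1)\le\max\{c_1(m-d_2),\,d_1(n-c_2)\}.
\end{equation}
If all degrees in $V$ lie in $[c_1,c_2]$ and all degrees in $U$ lie in $[d_1,d_2]$, then the swap Markov chain on the realizations of $\bd$ mixes rapidly.
\end{theorem}

\noindent
The hypotheses imply $n,m\ge2$, and nothing more is needed. We prove the following quantitative form of (D), which contains Theorem~\ref{th:main}.

\begin{theorem}[first proved in \cite{FQW}]\label{th:gap}
Let $n,m\ge2$ and $N=\binom n2\binom m2$. For every graphic $\bd$, the spectral gap of the swap Markov chain is at least $1/N$. From any starting state, the total variation distance from the uniform distribution is at most $\varepsilon$ after $t\ge N\bigl(nm+\ln(1/\varepsilon)\bigr)$ steps.
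\end{theorem}

\noindent
The contribution of this paper is the proof. It rests on one critical lemma, the three-row inequality (Lemma~\ref{th:three}). Section~\ref{sec:general} derives Theorem~\ref{th:gap} from this lemma, and Section~\ref{sec:anal} proves the lemma by a direct combinatorial argument. Section~\ref{sec:compare} describes what is borrowed from \cite{FQW} and \cite{OAI}, and which of their steps become unnecessary.

\section{Definitions and basic facts}\label{sec:def}

We identify a realization of $\bd$ with its $n\times m$ bipartite adjacency matrix. Thus the set $\G$ of realizations consists of all $0/1$ matrices with prescribed row and column sums. Zero sums are allowed. A swap replaces a submatrix
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or conversely. We write $X\sim Y$ if $X$ and $Y$ differ by one swap.

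The \textbf{swap Markov chain} is the one used in \cite{EMM}. With probability $1/2$ it does nothing. Otherwise it picks two rows and two columns uniformly at random, and swaps there if it can. Its transition matrix $P$ is symmetric, and
\begin{equation}\label{eq:P}
P(X,Y)=\frac1{2N}\qquad\text{whenever } X\sim Y.
\end{equation}
The chain is \textbf{rapidly mixing} if it gets within total variation distance $\varepsilon$ of the uniform distribution in a number of steps polynomial in $n$, $m$ and $\ln(1/\varepsilon)$. We recall a classical fact together with its proof.

\begin{lemma}[Ryser \cite{Ry}]\label{th:conn}
Any two realizations are connected by a sequence of swaps.
\end{lemma}
\begin{proof}
Order the columns by non-increasing sum. If the first row has a $0$ in column $a$ and a $1$ in a later column $b$, then some other row has a $1$ in $a$ and a $0$ in $b$. A swap therefore moves this $1$ of the first row to the left. In this way we can bring the first row of both realizations to the form $1\cdots10\cdots0$. Delete this row and use induction on $n$.
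\end{proof}

Let $e=\{i,j\}$ be a pair of rows, where $i<j$. Two realizations are in the same \textbf{$e$-class} if they agree in all rows outside $e$. Denote the set of $e$-classes by $\C_e$. Within one class the sum of rows $i$ and $j$ is a fixed vector with entries $0,1,2$. Call a column \textbf{free} if this entry is $1$. The other columns are the same in all members of the class. So a member is determined by the set of free columns in which row $i$ has a $1$. The sum of row $i$ fixes the size of this set, and every set of free columns of that size occurs.

We equip the real functions on $\G$ with the inner product $\langle f,g\rangle=\sum_X f(X)g(X)$. Let $A_ef(X)$ be the average of $f$ over the $e$-class of $X$. Both $A_e$ and $Q_e=I-A_e$ are orthogonal projections. (Resampling two rows uniformly is the Curveball step of \cite{Ver,Str}.) For a nonempty $C\subseteq\G$, let $\bar f_C$ be the average of $f$ over $C$, and put
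\[
\V(f;C)=\sum_{X\in C}\bigl(f(X)-\bar f_C\bigr)^2 .
\]
Then
\begin{equation}\label{eq:Q}
\langle f,Q_ef\rangle=\|Q_ef\|^2=\sum_{C\in\C_e}\V(f;C).
\end{equation}

\section{The general reduction to three rows}\label{sec:general}

Here is the critical lemma. Its proof is given in the next section.

\begin{lemma}\label{th:three}
If $n=3$, then $A_{12}+A_{13}+A_{23}$ has no eigenvalue strictly between $2$ and $3$.
\end{lemma}

\noindent
We pass to an arbitrary number of rows by Caputo's argument (\cite{Cap}), as in \cite[Lemma 4.1]{FQW}.

\begin{lemma}\label{th:var}
For every graphic degree sequence with $n\ge2$ and every $f\colon\G\to\mathbb R$,
\[
\V(f;\G)\le\sum_e\sum_{C\in\C_e}\V(f;C).
\]
\end{lemma}
\begin{proof}
Put $H=\sum_eQ_e$, and for a triple $T$ of rows put $H_T=\sum_{e\subset T}Q_e$. These operators are positive semidefinite. We have $Q_e^2=Q_e$, and two distinct intersecting pairs lie in exactly one triple. Hence
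\begin{equation}\label{eq:square}
H^2-H=\sum_T\bigl(H_T^2-H_T\bigr)+\sum_{e\cap e'=\emptyset}Q_eQ_{e'},
\end{equation}
where the last sum runs over ordered pairs $(e,e')$. We check that every term on the right is positive semidefinite.

Fixing the rows outside $T$ splits $\G$ into blocks, each of which is the set of realizations of a degree sequence with three rows. On each block $H_T=3I-\sum_{e\subset T}A_e$, so by Lemma~\ref{th:three} it has no eigenvalue in $(0,1)$. Thus $H_T^2-H_T$ is positive semidefinite.

Let $e$ and $e'$ be disjoint. Fix the rows outside $e\cup e'$ and the vector sum of the two rows in $e$. This also fixes the vector sum of the two rows in $e'$, and the two pairs of rows can now be filled in independently. So $\G$ splits into Cartesian products, on which $A_e$ and $A_{e'}$ average over different factors. Therefore $Q_e$ and $Q_{e'}$ commute, and their product is an orthogonal projection.

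By (\ref{eq:square}), every nonzero eigenvalue of $H$ is at least $1$. If $Hg=0$, then $g$ is constant on every class by (\ref{eq:Q}), and so it is constant on $\G$ by Lemma~\ref{th:conn}. Consequently $\langle f,Hf\rangle\ge\|f-\bar f_{\G}\|^2$, which by (\ref{eq:Q}) is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:gap} and~\ref{th:main}]
We apply Lemma~\ref{th:var} twice, first to the rows and then to the columns. A class $C\in\C_e$ is a copy of the set of all $2\times m$ binary matrices with certain row and column sums. After transposition, Lemma~\ref{th:var} bounds $\V(f;C)$ by a sum over the subclasses in which only two columns vary. Such a subclass is either a single matrix, contributing $0$, or a pair $X\sim Y$, contributing $\frac12(f(X)-f(Y))^2$. Each unordered pair $X\sim Y$ arises from exactly one pair of rows and one pair of columns. Summing over all classes and using (\ref{eq:P}), we get
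\[
\V(f;\G)\le\frac12\sum_{\{X,Y\}:\,X\sim Y}\bigl(f(X)-f(Y)\bigr)^2
=N\,\langle f,(I-P)f\rangle .
\]
This is the bound on the spectral gap.

Since the chain is lazy, the eigenvalues of $P$ are non-negative. So on functions of sum zero $P$ has norm at most $1-1/N$. Let $\pi$ be the uniform distribution and $\delta_X$ the point mass at $X$. Then $\delta_X-\pi$ has sum zero and norm at most $1$. By the Cauchy--Schwarz inequality, the total variation distance after $t$ steps from $X$ is at most
\[
\tfrac12\sqrt{|\G|}\;\bigl\|P^t(\delta_X-\pi)\bigr\|\le 2^{nm/2}\exp(-t/N).
\]
This is at most $\varepsilon$ when $t\ge N(nm+\ln(1/\varepsilon))$.
\end{proof}

\section{The analysis of the realizations with three rows}\label{sec:anal}

\begin{proof}[Proof of Lemma~\ref{th:three}]
Let $f\ne0$ satisfy $(A_{12}+A_{13}+A_{23})f=\mu f$ with $\mu>2$. We show that no swap changes the value of $f$. Then $f$ is constant by Lemma~\ref{th:conn}, and $\mu=3$.

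Consider realizations $X\sim Y$ which differ in the columns $a$ and $b$. Number the rows so that the swap takes place in rows $1$ and $2$, and write $\Delta_e=|A_ef(X)-A_ef(Y)|$. Since $X$ and $Y$ are in the same $\{1,2\}$-class, $\Delta_{12}=0$. Hence
\begin{equation}\label{eq:max}
\mu\,|f(X)-f(Y)|\le\Delta_{13}+\Delta_{23}.
\end{equation}

\medskip\noindent
\textbf{Case 1: columns with equal sums.} Two distinct $0/1$ columns of height three with equal sums differ in exactly two rows. So exchanging two columns with equal sums either does nothing or is a swap. Conversely, a swap in two such columns exchanges them.

Let $D_0$ be the largest value of $|f(X)-f(Y)|$ over swaps of this kind (zero if there are none), and take $X,Y$ attaining it. For each $e$, exchanging the columns $a$ and $b$ maps the $e$-class of $X$ bijectively onto the $e$-class of $Y$, and it changes each value of $f$ by at most $D_0$. Thus $\Delta_e\le D_0$, and (\ref{eq:max}) gives $\mu D_0\le2D_0$. So $D_0=0$, that is,
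\begin{equation}\label{eq:sym}
\text{exchanging two columns with equal sums does not change }f.
\end{equation}

\medskip\noindent
\textbf{Case 2: columns with different sums.} Let $D$ be the largest value of $|f(X)-f(Y)|$ over the remaining swaps (again zero if there are none), and take $X,Y$ attaining it. Now $a$ and $b$ differ in row $3$. After renaming $a,b$ and $X,Y$ if necessary, these two columns are
\begin{equation}\label{eq:XY}
\begin{pmatrix}1&0\\0&1\\0&1\end{pmatrix}\text{ in }X,
\qquad
\begin{pmatrix}0&1\\1&0\\0&1\end{pmatrix}\text{ in }Y.
\end{equation}
In particular, $a$ has sum $1$ and $b$ has sum $2$. We will prove $\Delta_{23}\le D$. Interchanging rows $1,2$ and the names $X,Y$ preserves (\ref{eq:XY}), so $\Delta_{13}\le D$ follows as well. Then (\ref{eq:max}) gives $\mu D\le 2D$, so $D=0$, as required.

Let $W$ be the set of free columns of the $\{2,3\}$-class of $X$. By (\ref{eq:XY}) it contains neither $a$ nor $b$, and the set of free columns of the $\{2,3\}$-class of $Y$ is $W\cup\{a,b\}$. Index each member of these classes by the set of free columns having a $1$ in row $2$. For some $k$, the two classes are then
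\[
\{X_S:\ S\subseteq W,\ |S|=k\}
\quad\text{and}\quad
\{Y_R:\ R\subseteq W\cup\{a,b\},\ |R|=k+1\}.
\]
The matrix $Y_{S\cup\{a\}}$ arises from $X_S$ by the swap in columns $a,b$ and rows $1,2$. The matrix $Y_{S\cup\{b\}}$ arises from $X_S$ by the swap in columns $a,b$ and rows $1,3$. Therefore
\begin{equation}\label{eq:near}
|f(X_S)-f(Y_{S\cup\{x\}})|\le D\qquad\text{for }x\in\{a,b\}.
\end{equation}

Put the columns of $W\cup\{a,b\}$ in a uniformly random order. Let $R$ consist of the first $k+1$ columns, and let $S$ consist of the first $k$ columns that belong to $W$. Then $X_S$ and $Y_R$ are uniformly distributed on their classes. We claim that, for every order,
\begin{equation}\label{eq:claim}
f(Y_R)=f(Y_{S\cup\{x\}})\qquad\text{for some }x\in\{a,b\}.
\end{equation}
If $R$ contains exactly one of $a$ and $b$, then $R$ itself has the form $S\cup\{x\}$. Otherwise
\[
R=S\cup\{w\}\ \text{ with } w\in W\setminus S,
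\qquad\text{or}\qquad
R=(S\setminus\{w\})\cup\{a,b\}\ \text{ with } w\in S.
\]
The column $w$ is free, so its sum is $1$ or $2$. Hence one column $w'\in\{a,b\}$ has the same sum as $w$, and therefore also the same entry in row $1$. Exactly one of $w,w'$ lies in $R$. Exchanging these two columns thus turns $Y_R$ into $Y_{R\triangle\{w,w'\}}$, and in both cases $R\triangle\{w,w'\}$ is $S\cup\{a\}$ or $S\cup\{b\}$. Now (\ref{eq:claim}) follows from (\ref{eq:sym}).

By (\ref{eq:near}) and (\ref{eq:claim}) we always have $|f(X_S)-f(Y_R)|\le D$. Taking expectations gives $\Delta_{23}\le D$.
\end{proof}

\section{Comparing the proofs}\label{sec:compare}

The original proof of Theorem~\ref{th:main} decomposes the symmetric difference of two realizations into alternating cycles, sweeps these cycles along canonical paths, and uses (\ref{eq:cond}) to repair an auxiliary matrix. It also relies on the flow estimates of \cite{MES}. The proof in \cite{AK} builds a flow for a chain on a larger state space and transfers it to the swap chain. Neither construction is needed here.

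The closest works are \cite{FQW} and \cite{OAI}. From \cite{FQW} we take the passage through two-row averages, the statement of Lemma~\ref{th:three} (their Theorem~5.1), the use of Caputo's identity (\ref{eq:square}), and the idea of treating permutations of equal-sum columns separately. The observation that such a transposition leaves one of the three rows unchanged is used in \cite[Section~3]{OAI}, where the strategy is traced to Carlen, Lieb and Loss (\cite{CLL}). Bounding an eigenvalue through the largest increment of its eigenfunction is a standard coupling argument (\cite{Chen}), and both papers apply it to an auxiliary model of counts. The simplifications are the following.

\begin{enumerate}[(i)]
\item To handle functions which are not symmetric in the columns, \cite{FQW} uses Johnson harmonics. In \cite{OAI} this is done by a spectral decomposition of the transposition Laplacian, followed by a conditional variance decomposition and a duality argument. Case~1 replaces these steps by showing directly that the relevant eigenfunctions are symmetric.

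\item For symmetric functions, both papers pass to the numbers of columns of each pattern and compute their joint distribution. They then deduce two stochastic dominations from log-concavity and combine them in a quantile coupling. Case~2 works on the matrices themselves. A common random order couples the two classes, and the only further fact needed is that a non-constant column of height three has sum $1$ or $2$.

\item In \cite{FQW} the two-row averages are compared with single swaps by a separate path coupling. Here this comparison is a second application of Lemma~\ref{th:var}.
\end{enumerate}

The paper \cite{EMM} also contains a separate theorem on directed degree sequences. We make no claim about it, since a forbidden diagonal destroys the symmetry between columns on which (\ref{eq:sym}) depends.

\end{document}
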